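\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\title[Orbit closures and $0$-Schur algebras]{Orbit closures and the generic multiplication in $0$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathrm{GL}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\act}{\triangleright}

\begin{document}

\begin{abstract}
We give a short proof of Su's theorem that the generic multiplication of pairs of flags
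realises the positive part of the $0$-Schur algebra, and that this algebra is a quotient of
Reineke's monoid algebra of generic extensions. The isomorphism sends an orbit to the sum of the
orbits in its closure. The proof rests on one lemma of linear algebra and uses no presentation of
any of the algebras. It holds over $\mathbb{Z}$, and it also gives the theorem of Jensen and Su
for the whole $0$-Schur algebra.
\end{abstract}

\maketitle

\section*{Introduction}

The $q$-Schur algebra $S_q(n,r)$ of R. Dipper and G. James \cite{DJ} deforms the algebra that
governs the polynomial representations of $\gl_n$ of degree $r$. By work of A. A. Beilinson,
G. Lusztig and R. MacPherson \cite{BLM} and of J. Du \cite{Du}, it has a basis $e_A$ indexed by
the orbits of pairs of $n$-step flags in $k^r$, with structure constants that count flags over
finite fields. Putting $q=0$ gives the $0$-Schur algebra $S_0(n,r)$, see \cite{Donkin}.

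Following M. Reineke's construction for Hall algebras \cite{Reineke}, X. Su \cite{Su} defined a
second, generic, product $e_A\circ e_B$ on orbits of nested pairs of flags, which retains only the
open orbit among those that can occur. The main theorem of \cite{Su} says that a subalgebra
$S_0^{++}$ of the resulting algebra is isomorphic to the positive part $S_0^+(n,r)$ of the
$0$-Schur algebra. Moreover, $S_0^{++}$ is a quotient of Reineke's monoid algebra, and
$S_0^+(n,r)$ has a multiplicative basis. The proof uses three fibre bundles, the quantum Serre
relations, a PBW basis, and Reineke's theorem that the monoid algebra is the Hall algebra at
$q=0$. Later B. T. Jensen and Su \cite{JS} extended the isomorphism to all of $S_0(n,r)$ by
finding a presentation by a quiver with relations. A similar presentation is due to B. Deng and
G. Yang \cite{DY}.

Our purpose is to prove these isomorphisms directly. Let $z_A$ be the sum of the $e_B$ over all
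orbits in the closure of the orbit of $A$. We show that in $S_0(n,r)$
$$z_Az_B=z_C\quad\mbox{ whenever }\quad e_A\circ e_B=e_C.$$
The reason is that, when the first factor is a generator, the flags being counted form a
projective space or the empty set, and a projective space has $1$ point modulo $q$. The same
observation shows that $\circ$ is well defined and associative. From the literature we take only
the facts needed to define the objects in the statements. In particular, Reineke's theorem is not
used; for the linear quiver it comes out as a consequence.

The closest earlier argument is that of S. Wolf \cite{Wolf}, who reproved Reineke's theorem by
showing that non-empty quiver flag varieties of Dynkin type have $1$ point modulo $q$. That count
is obtained with reflection functors, which Lemma \ref{key} below allows us to avoid. The change
of basis is modelled on the known fact that in a $0$-Hecke algebra the product of the elements
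$1+T_s$ along a reduced word is the sum over a Bruhat interval, see \cite{Stembridge}. The
operation $\act$ of Section 3, and the fact that it produces all orbits, are in
\cite[Lemmas 6.9 and 6.11]{JS}; we prove what we need about it. For the description of generic
positions of flags by rank functions, see also \cite{Pflueger}.

Sections 1 and 2 set up the notation for pairs of flags and for generic extensions. Section 3
contains the lemma and the isomorphism for the whole $0$-Schur algebra. In Section 4 we restrict
to the positive part and obtain the results of \cite{Su}, as Theorems \ref{quotient} and
\ref{main} and Corollary \ref{basis}. We work over $\mathbb{Z}$; the statements in \cite{Su}
follow by tensoring with $\mathbb{Q}$.

\section{$q$-Schur algebras and pairs of flags}

\subsection{$q$-Schur algebras}
Let $V$ be a vector space of dimension $r$ over a field $k$, and let $\cF$ be the set of flags
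$f=(0=f_0\subseteq f_1\subseteq\cdots\subseteq f_n=V)$. The type of $f$ is
$(\dim f_i/f_{i-1})_i$, and the flags of a given type form one $\gl(V)$-orbit. We write
$h\subseteq f$ if $h_i\subseteq f_i$ for all $i$. Let $\Theta_r$ consist of the $n\times n$
matrices over $\mathbb{Z}_{\geq0}$ with entry sum $r$. The vectors of row sums and of column sums
of $A$ are $\ro(A)$ and $\co(A)$, and $E_{ij}$ is a matrix unit.

For any two flags $f,h$ there is a basis of $V$, each vector of which carries a label $(i,j)$,
such that $f_s$ is spanned by the vectors with $i\leq s$ and $h_t$ by those with $j\leq t$. If
$a_{ij}$ vectors have the label $(i,j)$ and $A=(a_{ij})$, then
$$\dim(f_s\cap h_t)=d_{st}(A):=\sum_{i\leq s,\;j\leq t}a_{ij}\qquad(0\leq s,t\leq n).$$
In this way the $\gl(V)$-orbits $\cO_A$ in $\cF\times\cF$ are indexed by $\Theta_r$ \cite{BLM}.
For $(f,h)\in\cO_A$ the types of $f$ and $h$ are $\ro(A)$ and $\co(A)$. We have $h\subseteq f$
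exactly when $A$ is upper triangular, and $h=f$ exactly when $A$ is diagonal.

By \cite[Proposition 1.1]{BLM} there are polynomials $\gamma_{ABC}\in\mathbb{Z}[q]$ such that,
for $k$ finite and $(f,h)\in\cO_C$,
$$\gamma_{ABC}(|k|)=|\{g\in\cF\mid (f,g)\in\cO_A,\ (g,h)\in\cO_B\}|.$$
The associative $\mathbb{Z}[q]$-algebra $S_q(n,r)$ has basis $\{e_A\mid A\in\Theta_r\}$ and
product $e_Ae_B=\sum_C\gamma_{ABC}e_C$. Its unit is the sum of the $e_D$ with $D$ diagonal. We put
$S_0(n,r)=S_q(n,r)/qS_q(n,r)$.

\subsection{An order on $\Theta_r$}\label{order}
Write $B\preceq A$ if $\ro(B)=\ro(A)$, $\co(B)=\co(A)$ and $d_{st}(B)\geq d_{st}(A)$ for all
$s,t$. This is a partial order. Define
$$\cZ_A=\bigcup_{B\preceq A}\cO_B\qquad\mbox{and}\qquad z_A=\sum_{B\preceq A}e_B.$$
By unitriangularity the $z_A$ form a basis of $S_0(n,r)$. The inclusion $h\subseteq f$ is
expressed by the inequalities $\dim(f_s\cap h_s)\geq\dim h_s$. So if $A$ is upper triangular, then
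so is every $B\preceq A$, and $z_D=e_D$ for diagonal $D$. If $k$ is algebraically closed, then
$\cZ_A$ is closed and $\cO_A$ is open in $\cZ_A$, since $\dim(f_s\cap h_t)$ is upper
semicontinuous.

Replacing each flag $f$ by the flag $(f_{n-s}^\perp)_s$ in $V^*$ takes $\cO_A$ to $\cO_{A^\vee}$,
where $A^\vee=(a_{n+1-i,\,n+1-j})_{ij}$. This duality preserves $\preceq$, because
$$\dim(f_s^\perp\cap h_t^\perp)=r-\dim f_s-\dim h_t+\dim(f_s\cap h_t).$$

\section{Hall algebras and generic extensions}

Let $Q$ be the quiver $1\to2\to\cdots\to n-1$. By a module we mean a finite dimensional
representation of $Q$, usually taken up to isomorphism, and we set $M_0=M_n=0$. For
$1\leq i<j\leq n$ let $M(ij)$ be the indecomposable module supported on $i,\dots,j-1$, and let
$S_i=M(i,i+1)$. A module $M=\bigoplus M(ij)^{m_{ij}}$ is identified with its multiplicities, and
so makes sense over every field. Put $|M|=\sum m_{ij}$.

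The Hall algebra $H_q(Q)$ has the modules as a $\mathbb{Z}[q]$-basis, and
$MN=\sum_XF^X_{MN}X$. Here $F^X_{MN}$ is the polynomial which counts, over finite fields, the
submodules $U\subseteq X$ with $U\cong N$ and $X/U\cong M$ \cite{RingelBanach}. Over an
algebraically closed field, the extensions $0\to N\to X\to M\to0$ form a subset of the
representation variety which contains a dense orbit. This orbit is the generic extension $M*N$,
and $*$ makes the set of modules a monoid $\mathcal{M}$ \cite{Reineke}.

Write $Y\preceq X$ if $X$ and $Y$ have the same dimension vector and
$\rank(Y_s\to Y_t)\leq\rank(X_s\to X_t)$ for all $s\leq t$. The ranks determine the module, so
this is a partial order. By semicontinuity of rank,
\begin{equation}\label{ext}
Y\preceq M*N\quad\mbox{ for every extension $Y$ of $M$ by $N$.}
\end{equation}
Define $\tau(M)\in\mathbb{Z}^n$ by
$\tau_i(M)=\sum_jm_{ij}=\dim M_i-\rank(M_{i-1}\to M_i)$. Comparing vectors entry by entry, we have
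\begin{equation}\label{top}
Y\preceq X\quad\Longrightarrow\quad\tau(X)\leq\tau(Y).
\end{equation}

\section{The generic multiplication as a product of orbit closures}

\subsection{Multiplication by a simple matrix}
Call $T\in\Theta_r$ \emph{simple} if $T-E_{i,i+1}$ or $T-E_{i+1,i}$ is diagonal for some $i$. In
the first case, $(f,g)\in\cO_T$ means that $f$ has type $\ro(T)$ and that $g$ is obtained from
$f$ by replacing $f_i$ with a hyperplane of $f_i$ containing $f_{i-1}$. The second case is dual
to the first.

Let $T$ be simple and let $\co(T)=\ro(A)$. In the first case row $i+1$ of $A$ is non-zero, and we
move one unit of its last non-zero entry up a row:
$$T\act A=A+E_{ip}-E_{i+1,p},\qquad p=\max\{j\mid a_{i+1,j}>0\}.$$
In the second case we put $T\act A=(T^\vee\act A^\vee)^\vee$. The matrix $T\act A$ has row sums
$\ro(T)$ and column sums $\co(A)$.

\begin{lemma}\label{key}
Let $k$ be any field, let $T$ be simple with $\co(T)=\ro(A)$, and let $f,h\in\cF$. The set
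$$\mathcal{P}=\{g\in\cF\mid(f,g)\in\cO_T,\ (g,h)\in\cZ_A\}$$
is a non-empty projective space if $(f,h)\in\cZ_{T\act A}$, and is empty otherwise. Consequently
$e_Tz_A=z_{T\act A}$ in $S_0(n,r)$.
\end{lemma}

\begin{proof}
By duality we may assume that $T-E_{i,i+1}$ is diagonal. We may also assume that $f$ and $h$ have
types $\ro(T)$ and $\co(A)$, as otherwise $\mathcal{P}=\emptyset$ and
$(f,h)\notin\cZ_{T\act A}$. Then
$$\dim f_i/f_{i-1}=\sum_ja_{ij}+1,\qquad\dim f_{i+1}/f_i=\sum_ja_{i+1,j}-1.$$
Put $\alpha_{st}=d_{st}(A)$ and $\delta_{st}=\dim(f_s\cap h_t)$. The condition
$(f,h)\in\cZ_{T\act A}$ says that
\begin{equation}\label{cond}
\delta_{st}\geq\alpha_{st}\ \mbox{ for all }s,t,\qquad\mbox{and}\qquad
\delta_{it}\geq\alpha_{it}+1\ \mbox{ for }t\geq p.
\end{equation}

Suppose that $g\in\mathcal{P}$. Since $g\subseteq f$, we have
$\delta_{st}\geq\dim(g_s\cap h_t)\geq\alpha_{st}$. For $t\geq p$ we have
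$\alpha_{i+1,t}=\alpha_{it}+\sum_ja_{i+1,j}$, and so
$$\delta_{it}\geq\delta_{i+1,t}-\dim f_{i+1}/f_i\geq\alpha_{i+1,t}-\sum_ja_{i+1,j}+1=\alpha_{it}+1.$$
Thus \eqref{cond} holds.

Conversely, assume \eqref{cond}. Then $\mathcal{P}$ is the set of hyperplanes $H$ of $f_i$ with
$H\supseteq f_{i-1}$ and $\dim(H\cap h_t)\geq\alpha_{it}$ for all $t$. Now $\dim(H\cap h_t)$
equals $\delta_{it}$ if $H\supseteq f_i\cap h_t$, and $\delta_{it}-1$ if not. So if $m\geq0$ is
the largest index with $\delta_{im}=\alpha_{im}$, then $\mathcal{P}$ is the projective space of
hyperplanes of $f_i$ containing $W=f_{i-1}+(f_i\cap h_m)$. It is non-empty because
$$\dim W/f_{i-1}=\delta_{im}-\delta_{i-1,m}\leq\alpha_{im}-\alpha_{i-1,m}\leq\sum_ja_{ij}
<\dim f_i/f_{i-1}.$$

Finally, the coefficient of $e_C$ in $e_Tz_A\in S_q(n,r)$ is a polynomial whose value at $|k|$ is
$|\mathcal{P}|$, for $k$ finite and $(f,h)\in\cO_C$. If $C\preceq T\act A$, this value is $1$
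modulo $|k|$ for every finite field, so the constant term is $1$. Otherwise the polynomial is
zero.
\end{proof}

\begin{lemma}\label{words}
Every $C\in\Theta_r$ can be written as $T_1\act\cdots\act T_u\act D$, bracketed from the right,
with $u\geq0$, the $T_s$ simple and $D=\diag(\co(C))$.
\end{lemma}

\begin{proof}
We use induction on $\sum|i-j|\,c_{ij}$, which is zero for diagonal $C$. If $C$ is not diagonal,
we may assume by duality that $c_{ip}>0$ for some $i<p$, and we take such an entry with $p$
maximal. Then $A=C-E_{ip}+E_{i+1,p}$ has a smaller sum, and the last non-zero entry in row $i+1$
of $A$ lies in column $p$. Hence $C=T\act A$ for $T=\diag(\ro(A))+E_{i,i+1}-E_{i+1,i+1}$.
\end{proof}

\subsection{The generic multiplication}
From now on varieties are taken over an algebraically closed field $k$. For $A,B\in\Theta_r$ let
$$\cE(A,B)=\{(f,h)\mid (f,g)\in\cO_A\mbox{ and }(g,h)\in\cO_B\mbox{ for some }g\in\cF\}.$$
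If $\co(A)\neq\ro(B)$, then $\cE(A,B)=\emptyset$ and $z_Az_B=0$.

\begin{proposition}\label{product}
If $\co(A)=\ro(B)$, then there is $C\in\Theta_r$ such that $z_Az_B=z_C$ in $S_0(n,r)$ and
$$\cO_C\subseteq\cE(A,B)\subseteq\cZ_C=\overline{\cO_C}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{words} we can write
$$A=T_1\act\cdots\act T_u\act D,\qquad B=T_{u+1}\act\cdots\act T_v\act D'.$$
Since $D=\diag(\ro(B))$, the matrix $C=T_1\act\cdots\act T_u\act B$ is defined. Lemma \ref{key}
gives
$$z_Az_B=e_{T_1}\cdots e_{T_u}e_Dz_B=e_{T_1}\cdots e_{T_u}z_B=z_C.$$

Consider the Bott--Samelson type variety of sequences of flags $(f^0,\dots,f^v)$ with $f^v$ of
type $\co(B)$ and $(f^{s-1},f^s)\in\cO_{T_s}$ for all $s$. To pass from $f^s$ to $f^{s-1}$ is to
choose a line or a hyperplane in a non-zero quotient of two consecutive steps of $f^s$. So this
variety is a tower of projective bundles over a flag variety, and is irreducible. By repeated use
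of Lemma \ref{key}, its image under $(f^0,\dots,f^v)\mapsto(f^0,f^u,f^v)$ is
$$\mathcal{Y}=\{(f,g,h)\mid(f,g)\in\cZ_A,\ (g,h)\in\cZ_B\},$$
and $(f,g,h)\mapsto(f,h)$ maps $\mathcal{Y}$ onto $\cZ_C$. Thus $\mathcal{Y}$ and $\cZ_C$ are
irreducible, and the open orbit $\cO_C$ is dense in $\cZ_C$.

The triples with $(f,g)\in\cO_A$ and $(g,h)\in\cO_B$ form an open subset of $\mathcal{Y}$, which
is non-empty as $\co(A)=\ro(B)$. Its image $\cE(A,B)$ is therefore dense in $\cZ_C$. So
$\cE(A,B)$ meets $\cO_C$, and being $\gl(V)$-stable, it contains $\cO_C$.
\end{proof}

Taking $B$ diagonal shows that $\cZ_A$ is the closure of $\cO_A$ for every $A$. The proposition
also shows that a non-empty $\cE(A,B)$ has a dense open orbit $\cO_C$. The \emph{generic
multiplication} of \cite{Su,JS} is defined by $e_A\circ e_B=e_C$ in this case, and by
$e_A\circ e_B=0$ if $\cE(A,B)=\emptyset$. Let $G(n,r)$ be the free $\mathbb{Z}$-module on the
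$e_A$, equipped with the product $\circ$.

\begin{theorem}\label{whole}
$G(n,r)$ is an associative algebra, its unit is the sum of the $e_D$ with $D$ diagonal, and
$$\Psi:G(n,r)\to S_0(n,r),\qquad e_A\mapsto z_A,$$
is an isomorphism of algebras. The $e_A$ with $A$ upper triangular span a subalgebra $S_0^+$ of
$G(n,r)$.
\end{theorem}

\begin{proof}
The map $\Psi$ is bijective and fixes the $e_D$, and it preserves products by Proposition
\ref{product}. Associativity and the unit are therefore inherited from $S_0(n,r)$. The last
statement holds because $f\supseteq g\supseteq h$ implies $f\supseteq h$.
\end{proof}

\section{The positive part of the $0$-Schur algebra}

\subsection{The map $\theta$}
For $h\subseteq f$ the spaces $f_s/h_s$ form a module $f/h$. If $(f,h)\in\cO_A$, a labelled basis
shows that $f/h\cong\bigoplus_{i<j}M(ij)^{a_{ij}}$. Given a module $M$ and a type $\lambda$, there
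is thus at most one orbit of pairs $h\subseteq f$ with $f$ of type $\lambda$ and $f/h\cong M$. We
call its matrix $M^\lambda$. The diagonal of this matrix is $\lambda-\tau(M)$, so $M^\lambda$
exists if and only if $\tau(M)\leq\lambda$. Put
$$l_M=\sum_{\lambda\geq\tau(M)}e_{M^\lambda}.$$
These are the elements $l_{A,r}$ of \cite{Su}. We have $l_M=0$ if $|M|>r$, and the other $l_M$ are
sums over disjoint non-empty sets of basis elements. The next statement is known, see
\cite[Section 4.1]{Su} and \cite[Section 3]{JS}.

\begin{proposition}\label{theta}
The $\mathbb{Z}[q]$-linear map $\theta:H_q(Q)\to S_q(n,r)$, $M\mapsto l_M$, is a homomorphism of
algebras.
\end{proposition}

\begin{proof}
Over a finite field, the coefficient of the orbit of $(f,h)$ in $l_Ml_N$ counts the flags $g$ with
$f\supseteq g\supseteq h$, $f/g\cong M$ and $g/h\cong N$. It vanishes unless $h\subseteq f$, and
then $g\mapsto g/h$ shows that it equals $F^{f/h}_{MN}$. Also $l_0$ is the unit.
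\end{proof}

This is the map $\theta$ of \cite{Su}, which is specified there by $S_i\mapsto l_{S_i}$, since the
$S_i$ generate the Hall algebra over $\mathbb{Q}(q)$ \cite{RingelInv}. Its image is a direct
summand of the $\mathbb{Z}[q]$-module $S_q(n,r)$. The specialisation of the image at $q=0$ is the
\emph{positive part} $S_0^+(n,r)$, which is thus the subalgebra of $S_0(n,r)$ with basis
$\{l_M\mid|M|\leq r\}$. As in \cite{Su}, we let $S_0^{++}$ be the subalgebra of $(S_0^+,\circ)$
generated by the $l_M$.

\begin{lemma}\label{orders}
If $M^\lambda$ and $N^\lambda$ exist, then $N^\lambda\preceq M^\lambda$ if and only if
$N\preceq M$. Moreover
$$\Psi(l_M)=\sum_{N\preceq M}l_N.$$
\end{lemma}

\begin{proof}
For $h\subseteq f$ and $X=f/h$ we have $\dim h_t=\dim f_t-\dim X_t$ and
$$\dim(f_s\cap h_t)=\begin{cases}\dim f_s-\rank(X_s\to X_t)&\mbox{if }s\leq t,\\
\dim h_t&\mbox{if }s>t.\end{cases}$$
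This gives the first statement. By Section \ref{order}, every $B\preceq M^\lambda$ has the form
$N^\lambda$. By \eqref{top}, if $N\preceq M$ and $N^\lambda$ exists, then $M^\lambda$ exists. So
both sides of the formula are the sum of all $e_{N^\lambda}$ with $N\preceq M$ and
$\lambda\geq\tau(N)$.
\end{proof}

\subsection{The algebra $S_0^{++}$ as a quotient of the monoid algebra}

\begin{theorem}\label{quotient}
The linear map $\Gamma:\mathbb{Z}\mathcal{M}\to S_0^+$, $M\mapsto l_M$, is a homomorphism of
algebras. Its image is $S_0^{++}$, and its kernel is spanned by the modules $M$ with $|M|>r$.
\end{theorem}

\begin{proof}
Let $X=M*N$ and fix a type $\lambda$. We compare the terms of $l_M\circ l_N$ and of $l_X$ whose
matrices have row sums $\lambda$. In $l_M\circ l_N$ there is one such term, $e_C=e_A\circ e_B$, if
$A=M^\lambda$ and $B=N^{\co(A)}$ exist, and there is none otherwise.

Suppose that $A$ and $B$ exist. Since $\cO_C\subseteq\cE(A,B)$, we have $C=Y^\lambda$ for an
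extension $Y$ of $M$ by $N$. By \eqref{ext}, \eqref{top} and Lemma \ref{orders}, $X^\lambda$
exists and $C\preceq X^\lambda$.

Suppose that $X^\lambda$ exists, and let $(f,h)\in\cO_{X^\lambda}$. As $f/h$ is an extension of
$M$ by $N$, there is a flag $g$ between $h$ and $f$ with $f/g\cong M$ and $g/h\cong N$. So $A$ and
$B$ exist, and $(f,h)\in\cE(A,B)\subseteq\cZ_C$, that is, $X^\lambda\preceq C$.

Hence $l_M\circ l_N=l_{M*N}$. The rest follows because $l_0$ is the unit and the non-zero $l_M$
are linearly independent.
\end{proof}

\subsection{The geometric realisation}

\begin{theorem}\label{main}
The map $\Psi$ restricts to an isomorphism of algebras $S_0^{++}\cong S_0^+(n,r)$, which fixes
each $l_{S_i}$.
\end{theorem}

\begin{proof}
Both algebras have the basis $\{l_M\mid|M|\leq r\}$, the first by Theorem \ref{quotient}. By Lemma
\ref{orders}, $\Psi$ acts on this basis by a unitriangular matrix and fixes the $l_{S_i}$. It is
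multiplicative by Theorem \ref{whole}.
\end{proof}

Applying $\Psi$ to the identity $l_M\circ l_N=l_{M*N}$ gives an explicit multiplicative basis.

\begin{corollary}\label{basis}
Let $b_M=\sum_{N\preceq M}l_N$. The $b_M$ with $|M|\leq r$ form a basis of $S_0^+(n,r)$, the other
$b_M$ are zero, and $b_Mb_N=b_{M*N}$.
\end{corollary}

The elements $l_M$ themselves are multiplicative for $\circ$, but not for the product of
$S_0(n,r)$. For instance, if $n=3$ and $r\geq2$, then
$$l_{S_1}\circ l_{S_2}=l_{M(13)},\qquad\mbox{while}\qquad
l_{S_1}l_{S_2}=l_{M(13)}+l_{S_1\oplus S_2}.$$
So the multiplicative basis of \cite{Su} has to be carried into $S_0^+(n,r)$ by the isomorphism,
where it becomes the basis $b_M$.

Finally, in any fixed dimension vector the specialisation of $\theta$ at $q=0$ is injective for
large $r$. The relations $b_Mb_N=b_{M*N}$ therefore lift to the Hall algebra, and
$M\mapsto\sum_{N\preceq M}N$ is an isomorphism from $\mathbb{Z}\mathcal{M}$ to $H_q(Q)/qH_q(Q)$.
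This recovers the theorem of \cite{Reineke} for the quiver $Q$.

\end{document}
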